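# Symplectic Stacks and Groupoids in the Symplectic Category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weinstein proposed that the cotangent bundle of a stack should be presented by a groupoid whose structure maps are canonical relations. We prove that every symplectic stack has such a presentation. We give a Kan condition for Cañez's simplicial symplectic manifolds, and show that the objects satisfying it, up to Morita equivalence, correspond bijectively to $0$-shifted symplectic derived differentiable stacks. However singular the stack, its presentation involves only smooth, finite-dimensional symplectic manifolds and strongly transversal compositions. As special cases, we identify the cotangent lift of a Lie groupoid with the cotangent stack, and we prove Cañez's conjecture on symplectic orbifolds for every groupoid presentation.

## 1. Introduction

Let $G\rightrightarrows M$ be a Lie groupoid. The cotangent lifts of the structure maps of its nerve form a simplicial object $T^*G_\bullet$ whose faces and degeneracies are canonical relations. Weinstein [W] suggested that such a "groupoid in the symplectic category" is the right way to present the cotangent stack as a symplectic stack. Cañez [C1] developed this idea and showed that, under regularity assumptions, some of these objects give rise to symplectic orbifolds. He left three problems open [C1, §§4.5, 5.1, 5.2]:

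- Which Kan condition singles out the groupoids among simplicial symplectic manifolds?
- In what sense do these present symplectic stacks, and which stacks arise? He conjectured that all symplectic orbifolds do.
- What is Morita equivalence for such objects?

We solve all three. A symplectic form pairs the isotropy of a stack with its obstruction spaces, so a stack with positive-dimensional isotropy can be symplectic only if it is derived. By a *symplectic stack* we therefore mean the quotient of a derived Lie groupoid, equipped with a non-degenerate closed $2$-form of degree $0$ (Definition 2.1).

### 1.1 Main Results

A simplicial symplectic manifold is a *groupoid* if its faces are reductions, its degeneracies are coreductions, and the commutation rules among them survive transposition (Definition 3.1). This definition uses no derived geometry.

**Theorems 4.1 and 4.2.** *For a groupoid $P$ in the symplectic category, the derived intersections of the domains of the faces form a derived Lie groupoid. Its quotient $[P]$ is a symplectic stack. For $P=T^*G_\bullet$ it is the cotangent stack of $[M/G]$.*

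The converse is the main theorem. It requires no properness, regularity or compactness.

**Theorem 6.1.** *Every symplectic stack, together with any given atlas, arises from a groupoid in the symplectic category.*

**Theorem 7.2.** *Every symplectomorphism $[P']\cong[P'']$ is induced by a Morita equivalence. Hence $P\mapsto[P]$ is a bijection from Morita equivalence classes of groupoids in the symplectic category to isomorphism classes of symplectic stacks.*

Cañez's conjecture is Corollary 7.3.

### 1.2 Earlier Work

Symplectic orbifolds and étale symplectic stacks are studied in [LM, HS]. Shifted symplectic structures were introduced in [PTVV], and smooth versions are treated in [Pr, CR, Sh]. Calaque [Cal] proved that algebraic cotangent stacks are symplectic. For negative shifts, [BBBJ] gives local normal forms for atlases. These works treat a symplectic stack as a derived object and do not present it by smooth symplectic manifolds.

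Within the symplectic category, [C1, C2] relate groupoid-like objects to symplectic double groupoids. Cañez also proposed attacking his conjecture with Gotay's coisotropic embedding theorem [G]. Our first step is a derived version of that theorem.

### 1.3 Outline

Gotay's embedding is not canonical, and the difficulty is to make the choices in all degrees satisfy the simplicial identities exactly. We treat faces and transposed degeneracies on an equal footing. Their domains are $2m+1$ coisotropic submanifolds of $P_m$, whose intersections are determined by the lower levels. We build these submanifolds first and then thicken their union.

Section 2 defines symplectic stacks, and Section 3 sets up the combinatorics. Section 4 constructs $[P]$. Section 5 contains the thickening lemmas, which are applied in Sections 6 and 7. The facts we use about derived manifolds are listed in the Appendix.

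### Notation and Conventions

Manifolds and derived manifolds, including the arrow spaces of groupoids, are Hausdorff and second countable. Their components may have different, but bounded, dimensions. All limits and colimits are homotopy limits and colimits. To *shrink* a manifold around a closed set is to replace it by an open neighborhood of that set.

A *canonical relation* $P\to Q$ is a closed lagrangian submanifold of $\overline P\times Q$, and $R^t$ is the transpose of $R$. A composition is *strongly transversal* if the fiber product defining it is transversal and embeds properly in the product of the outer factors. A *reduction* is a canonical relation given by a surjective submersion onto $Q$ from a closed submanifold of $P$. A *coreduction* is the transpose of a reduction.

## 2. Symplectic Stacks

### 2.1 Closed Forms

For a derived manifold $Y$, let $\mathbb A_Y$ be the total complex of
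$$\mathbb R\longrightarrow\mathcal O_Y\xrightarrow{\ d\ }\mathbb L_Y,$$
with the cotangent complex $\mathbb L_Y$ unshifted. Let $\mathcal A(Y)$ be its space of derived global sections. Then $\mathcal A$ is a sheaf, and a *closed $2$-form* on a stack is a map to $\mathcal A$.

On a manifold, the Poincaré lemma identifies $\mathcal A(Y)$ with the usual set of closed $2$-forms. On the quotient of a Lie groupoid we get the closed forms on the base whose two pullbacks agree. In general, the de Rham differential gives an underlying $2$-form, and hence a map $T_x\mathcal X\to T_x^*\mathcal X$ of complexes at each point.

**Definition 2.1.** A *symplectic stack* is a derived differentiable stack with a closed $2$-form for which all these maps are quasi-isomorphisms.

**Remark 2.2.** The closed forms of [PTVV] are sections of $F^2\widehat{dR}[2]$, where $\widehat{dR}$ is the Hodge-completed de Rham complex. We have
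$$\mathbb A=\big(\mathbb R\times_{\widehat{dR}}F^2\widehat{dR}\big)[2].$$
So our forms are theirs, together with a lift of the de Rham class to real cohomology. The two notions coincide whenever the de Rham theorem holds. It holds for underived and for locally real-analytic stacks, but can fail for wild zero sets [T]. In the language of [PTVV], our theorems say that a symplectic structure has a presentation *if and only if* its de Rham class comes from $H^2(\mathcal X,\mathbb R)$.

### 2.2 Symplectic Linear Algebra

Consider a span $A\leftarrow Y\to B$ of derived differentiable stacks over $\mathcal A$. At a point of $Y$, put
$$K=\operatorname{fib}(TY\to TA),\qquad N=\operatorname{cofib}(TY\to TB).$$
The two forms, and the homotopy between their pullbacks, give a map of fiber sequences
$$\begin{array}{ccccc}K&\to&TY&\to&TA\\ \ \downarrow{\scriptstyle b}&&\downarrow&&\downarrow\\ N^*&\to&T^*B&\to&T^*Y.\end{array}\tag{2.1}$$
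The pairing $b:K\otimes N\to\mathbb R$ is natural for maps of spans over $\mathcal A$. If $Y$ is a submanifold of $B$ and $Y\to A$ is a submersion, then $b(v)=\omega_B(v,\cdot)$.

**Lemma 2.3.** *If $b$ is an isomorphism at a point, then the form on $A$ is non-degenerate there if and only if the form on $B$ is.*

*Proof.* Let $C(U,U')$ be the total complex of $TY\to U\oplus U'\to T^*Y$. By hypothesis $C(TA,T^*B)$ is acyclic, and hence so is its dual $C(T^*A,TB)$. Both receive a map from $C(TA,TB)$. Therefore the cones of $TB\to T^*B$ and of $TA\to T^*A$ are both equivalent to $C(TA,TB)[1]$. ∎

## 3. Groupoids in the Symplectic Category

### 3.1 The Kan Condition

Following [C1], a *simplicial symplectic manifold* consists of symplectic manifolds $P_n$ and a canonical relation $L_\theta:P_n\to P_m$ for each $\theta:[m]\to[n]$ in $\Delta$. These relations are required to compose functorially and strongly transversally. We list the faces and transposed degeneracies out of $P_m$ as
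$$r_0=d_0,\quad r_1=s_0^t,\quad r_2=d_1,\quad\dots,\quad r_{2m}=d_m.$$

**Definition 3.1.** A simplicial symplectic manifold $P$ is a *groupoid* if every $r_k$ is a reduction and, for $m\ge2$ and $0\le k\le l-2\le 2m-2$,
$$r_k\circ r_l=r_{l-2}\circ r_k,\qquad r_l\circ r_k^t=r_k^t\circ r_{l-2},\tag{K}$$
with all compositions strongly transversal.

For each pair $k,l$, one of these two equations is a simplicial identity or its transpose. The other is new. For a simplicial set and two faces, the new equation, with uniqueness of the intermediate point, says that any two compatible faces determine exactly one simplex. That property characterizes nerves of groupoids.

The remaining simplicial identities read $r_{k+1}\circ r_k^t=\mathrm{id}$. Together with (K), these are the Temperley–Lieb relations among caps and cups, whose connection with $\Delta$ is well known [DP].

### 3.2 Words

As is usual for spans (see [H]), we record all the relations in one diagram indexed by a twisted arrow category. Let $\Delta_+$ be $\Delta$ with the empty ordinal $[-1]$ adjoined. Let $\mathbb W$ be the category whose objects are the arrows $\theta$ of $\Delta_+$, with a morphism $\varphi\theta\psi\to\theta$ for each pair $(\varphi,\psi)$.

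Write $\bot$ for the identity of $[-1]$. We write any other $\theta:[m]\to[n]$ as a word in dots and bars. Its $n$ bars form $n+1$ compartments, and compartment $v$ holds $|\theta^{-1}(v)|$ dots. We imagine each word enclosed by two further bars, which are never deleted. A *repeat* is a pair of adjacent equal letters, the enclosing bars included.

The morphisms of $\mathbb W$ are generated by

- *deletions* $w\setminus x\to w$, for a letter $x$ of $w$, and
- *merges* $w\to w/p$, which replace a repeat $p$ by a single letter.

Here $\psi$ acts on dots and $\varphi$ on bars. The empty word $\emptyset$ has one repeat, and merging it gives $\bot$. If $x\in p$, then deleting $x$ is a section of merging $p$.

The words with no repeats are $a_m=\mathrm{id}_{[m]}=\bullet|\bullet\cdots|\bullet$. We number their letters $0,\dots,2m$. The words with exactly one repeat are the words $a_m\setminus k$. Merging that repeat gives $a_{m-1}$, where $a_{-1}=\bot$.

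A word $w$ has three kinds of *elementary squares*, generated by:

- (DD) two distinct letters;
- (DM) a repeat $p$ and a letter $x\notin p$;
- (MM) two distinct repeats.

In each case $w$ is the longest word in the square. A square is *mixed* if one direction concerns dots and the other bars.

### 3.3 Towers

For a functor $L$ on $\mathbb W$, write $P_m=L_{a_m}$, and write $X_n$ for its value on the word with $n$ bars and no dots. The *facets* of $P_m$ are the objects $Y_k=L_{a_m\setminus k}$. Each gives a span $P_{m-1}\leftarrow Y_k\to P_m$. In particular, $P_0$ has the single facet $X_0$.

**Definition 3.2.** A *tower* is a functor $L$ from $\mathbb W$ to stacks over $\mathcal A$ with the following properties.

- **(T1)** All elementary squares are cartesian.
- **(T2)** For $w\neq\bot$, $L_w$ is a derived manifold, and it is a manifold if $w$ contains a dot. Deletions are closed embeddings, merges are surjective submersions, and $X_0\to L_\bot$ is an atlas.
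- **(T3)** The form on $P_m$ is non-degenerate for $m\ge-1$, and the map $b_k:K_k\to N_k^*$ of each facet is an isomorphism.

Let $m\geq1$ and $l\ge k+2$, and put $Y_{kl}=L_{a_m\setminus\{k,l\}}$. Denote the facets of $P_{m-1}$ by $Y'_j$. Four elementary squares start at $Y_{kl}$, and they are cartesian exactly when
$$Y_{kl}=Y_k\times_{P_m}Y_l=Y_k\times_{P_{m-1}}Y'_{l-2}=Y_l\times_{P_{m-1}}Y'_k=Y'_{l-2}\times_{P_{m-2}}Y'_k.\tag{3.1}$$

**Lemma 3.3.** *Assume (3.1). Along $Y_{kl}$, the maps $b_k$ and $b_l$ are identified with the maps $b$ of $Y_k'$ and $Y'_{l-2}$ respectively. In particular, they do not depend on how the form on the facets is extended to $P_m$.*

*Proof.* The span $Y'_{l-2}\leftarrow Y_{kl}\to Y_l$ maps to both
$$P_{m-1}\leftarrow Y_k\to P_m\qquad\text{and}\qquad P_{m-2}\leftarrow Y'_k\to P_{m-1}.$$
By (3.1), both maps are isomorphisms on $K$ and on $N$. Naturality of $b$ proves the claim for $b_k$, and the argument for $b_l$ is symmetric. ∎

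**Proposition 3.4.** *The $P_m$ and $L_\theta$ of a tower, for $m\geq 0$ and $\theta$ in $\Delta$, form a groupoid in the symplectic category.*

*Proof.* By (T2) and (T3), each facet with $m\geq1$ defines a reduction $r_k$. Pasting mixed squares gives
$$L_{\varphi\theta}=L_\varphi\times_{P_n}L_\theta\qquad\text{for }\theta:[m]\to[n],\ \varphi:[n]\to[n'].\tag{3.2}$$
This fiber product is a manifold, so it is transversal.

Factor $\theta$ as a surjection $\tau$ followed by an injection $\sigma$. The maps $L_\tau\to P_m$ and $L_\sigma\to P_n$ are composites of deletions. By (3.2), $L_\theta\to P_n\times P_m$ is therefore a closed embedding. So the $L_\theta$ are relations which compose strongly transversally. They are lagrangian, being composites of the $r_k$ and their transposes.

Finally, the two middle fiber products in (3.1) give the first equation of (K), and the two outer ones give the second. ∎

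## 4. Symplectic Category → Stacks

### 4.1 Induced Groupoids

**Theorem 4.1.** *Every groupoid $P$ in the symplectic category comes from a tower, unique up to equivalence. Consequently $X_\bullet$ is a derived Lie groupoid, its quotient $[P]:=L_\bot$ is a symplectic stack, and*
$$X_m=\operatorname{dom}d_0\times_{P_m}\cdots\times_{P_m}\operatorname{dom}d_m\qquad(m\ge1).$$

*Proof.* **Words with a dot.** Strong transversality gives (3.2). So the relations $L_\theta$ form a functor on the words containing a dot, and its mixed squares are cartesian. The forms of $P_m$ and $P_n$ agree on $L_\theta$, so the functor lies over $\mathcal A$.

By (3.2), an elementary square which is not mixed is a base change of one whose final vertex is some $a_j$. That square is one of the four in (3.1), for some $m\geq2$. Condition (K) identifies the four fiber products in (3.1) with one another. One of the four squares is mixed, and is therefore cartesian. Hence all four are.

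**Words without dots.** We extend the functor by right Kan extension, which gives
$$X_n=\lim_{\theta\in\Delta/[n]}L_\theta .$$
We claim that this limit is finite. For a word $\theta$ with $n$ bars, form $\theta^-$, $\theta^+$ and $\theta^\pm$ by adding a dot at the left end, the right end, or both ends of every compartment. If $\theta$ contains a dot, pasting (DD) squares gives
$$L_\theta=L_{\theta^-}\times_{L_{\theta^\pm}}L_{\theta^+},\tag{4.1}$$
naturally in $\theta$.

Let $\mathcal C$ be the category of words with $n$ bars and no empty compartment, with the maps over $[n]$ that preserve the leftmost dot of each compartment. The functor $\theta\mapsto\theta^-$ from $\Delta/[n]$ to $\mathcal C$ is left adjoint to the forgetful functor, so restricting along it preserves limits. Moreover, $\mathcal C$ has the initial object $e^-$, where $e$ is the word with $n$ bars and no dots. Hence
$$\lim L_{\theta^-}=L_{e^-},\qquad \lim L_{\theta^\pm}=L_{e^\pm},$$
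and symmetrically $\lim L_{\theta^+}=L_{e^+}$.

It follows that an extension to $e$ is the right Kan extension if and only if (4.1) holds for $\theta=e$. In particular $X_n$ is a derived manifold. Since (T1) forces (4.1), the extension is also the only possible one.

Three kinds of new squares must be checked.

1. A square deleting two dots is cartesian by (4.1), because the corresponding squares for $\theta^-$, $\theta^+$ and $\theta^\pm$ are.
2. Suppose $\theta$ has a single dot, and let $\theta'$ be $\theta$ with that dot doubled. Then $X_n=L_\theta\times_{L_{\theta'}}L_\theta$. The same formula for $\varphi\theta$ is the base change of this one along $L_{\varphi\theta'}\to L_{\theta'}$. So the mixed squares are cartesian.
3. A square involving only bars is now a base change, along some $X_n\to P_n$, of a square already treated.

Every deletion or merge is likewise a base change of the inclusion or the projection of a facet. The inclusion $X_0\to P_0$ is itself a base change of a section of $L_{\bullet\bullet}\to P_0$. So deletions are closed embeddings and merges are surjective submersions.

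The (MM) squares now say that $X_\bullet$ is a derived Lie groupoid. Let $L_\bot$ be its colimit over $\mathcal A$. Groupoids are effective, so (T1) and (T2) hold.

**Non-degeneracy.** For $m\ge1$ the maps $b_k$ are isomorphisms because the $r_k$ are reductions. Apply Lemma 3.3 with $m=1$, $k=0$, $l=2$, so that $Y_{kl}=X_1$. Since $X_1\to X_0$ is surjective, $b$ is an isomorphism for the span $L_\bot\leftarrow X_0\to P_0$. By Lemma 2.3, $L_\bot$ is symplectic. ∎

The underlying simplicial space of $X_\bullet$ is Cañez's *induced groupoid* [C1, §4.4]. He assumes a $*$-structure to ensure that $d_0$ and $d_1$ have the same image on their common domain. For groupoids this is automatic, and we do not use $*$-structures.

### 4.2 Cotangent Stacks

**Theorem 4.2.** *For every Lie groupoid $G\rightrightarrows M$, the object $T^*G_\bullet$ is a groupoid, and $[T^*G_\bullet]$ is the cotangent stack $T^*[M/G]$ with its canonical form.*

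*Proof.* Put $G_{-1}=[M/G]$. By definition, $T^*G_{-1}$ is the total space of the cotangent complex. For all $\theta:[m]\to[n]$ in $\Delta_+$, set
$$L_\theta=G_n\times_{G_m}T^*G_m .$$
For $m\ge0$ this is the cotangent lift of $G_n\to G_m$. The space $X_0$ is the derived zero locus of the dual anchor $T^*M\to A^*$, where $A$ is the Lie algebroid of $G$. The tautological $1$-forms are compatible, so $L$ lies over $\mathcal A$.

Mixed squares are cartesian by the formula for $L_\theta$. Any other elementary square comes from a square in $\Delta_+$ which the Čech nerve $G_\bullet$ takes to a cartesian square. For bars, our square is a base change of that one. For dots, it consists of the total spaces of the pulled-back cotangent complexes, which also form a cartesian square. This proves (T1), and (T2) is clear from the formula.

Condition (T3) holds for $m\geq 1$ because cotangent lifts are canonical relations. The rest of (T3) follows as in the last paragraph of the previous proof. Thus $L$ is a tower. ∎

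### 4.3 Singularities

The singularities of $[P]$ are detected by the single composition $d_0\circ d_1^t:P_0\to P_0$, on which (K) imposes no condition.

**Proposition 4.3.** *At a point of $X_1$, the space $TP_1/(T\operatorname{dom}d_0+T\operatorname{dom}d_1)$ is dual to the isotropy Lie algebra of $[P]$. Moreover, $[P]$ is*

1. *an underived stack if and only if $d_0\circ d_1^t$ is transversal;*
2. *an orbifold if and only if, in addition, $X_1\to P_0\times P_0$ is proper;*
3. *a manifold if and only if $d_0\circ d_1^t$ is strongly transversal.*

*Proof.* The quotient space is $H^1(TX_1)=H^1(T[P])$, which the form pairs perfectly with $H^{-1}(T[P])$. It vanishes everywhere exactly when $X_1$ and $X_0$ are manifolds, and then the isotropy is discrete. Since $X_0$ is closed in $P_0$, (2) is the definition of an orbifold and (3) is Godement's criterion. ∎

## 5. Arrangements

An *arrangement* in a manifold $W$ is a finite family of closed embeddings $Y_i\to W$ of quasi-smooth derived manifolds, together with the cube of their derived intersections $Y_S$. Its *boundary* is the part of the cube with $S\ne\emptyset$.

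We write $Z$ for the colimit of the boundary. Thus a map out of $Z$ is a coherent family of maps out of the $Y_S$. We also write $Z$ for the underlying space $\bigcup Y_i$, and we put $Z^{(2)}=\bigcup_{i\ne j}Y_{ij}$. Vector bundles on these spaces are continuous ones.

### 5.1 Extending and Cutting

**Lemma 5.1.** *Let $Z$ be the boundary of an arrangement in $W$.*

1. *Every function on $Z$ extends to $W$.*
2. *Every map from $Z$ to a manifold extends to a neighborhood of $Z$. So does every section over $Z$ of a submersion to $W$.*
3. *Every closed $2$-form on $Z$ extends to a neighborhood of $Z$.*

*Proof.* The complexes $I_i=\operatorname{fib}(\mathcal O_W\to\mathcal O_{Y_i})$ are connective. By (F3), the total fiber of the cube $\mathcal O_{Y_S}$ is $J=\bigotimes_iI_i$, which is also connective. So $H^1(W,J)=0$ by (F4), which proves (1). For (2), embed the target in Euclidean space and compose with a tubular retraction, taken fiberwise in the case of sections.

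For (3), use the natural cofiber sequences
$$\Omega^1_W\otimes\mathcal O_{Y_S}\longrightarrow\mathbb L_{Y_S}\longrightarrow\bigoplus_{i\in S}N_i^*[1]\big|_{Y_S}.$$
The total fiber of the first cube is $\Omega_W^1\otimes J$. That of the $i$th summand of the last is $N_i^*\otimes\bigotimes_{j\ne i}I_j$. Hence the total fiber $J'$ of the cube $\mathbb L_{Y_S}$ is connective.

The total fiber of the cube of constant sheaves vanishes on $Z$. So the total fiber of the cube $\mathbb A_{Y_S}$ restricts on $Z$ to $\operatorname{cofib}(J\to J')$, whose $H^1$ vanishes by (F4). The given form therefore lifts to a section of $\mathbb A_W|_Z$. Such a section is the germ of a closed $2$-form along $Z$. ∎

**Lemma 5.2.** *Let $U$ be a manifold.*

1. *Let $Z$ be the colimit of a finite diagram of derived manifolds, let $Z\to U$ have closed image, and let $F\subset TU$ be a smooth subbundle. Suppose that, locally on $U$, the map factors through a submanifold complementary to $F$. Then it does so globally.*
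2. *If $Y\to U$ is a closed embedding with $Y$ quasi-smooth, then, after shrinking $U$, it is the derived zero locus of a section of a vector bundle.*

*Proof.* (1) Let $J=\operatorname{fib}(\mathcal O_U\to\mathcal O_Z)$. Cut out each local submanifold by a section of $F$ whose derivative along that submanifold is the identity on $F$. The local factorization lifts this section to $J\otimes F$.

Add up the lifts with a partition of unity. The resulting section $s$ of $F$ vanishes on the image of $Z$ and satisfies $ds|_F=\mathrm{id}$ there. Near the image, its zero locus is therefore a transversally cut submanifold complementary to $F$. The lift to $J\otimes F$ is a factorization of $Z$ through this zero locus.

(2) This is Spivak's normal bundle theorem [Sp], and it has a similar proof. Extend the normal bundle $N$ to a smooth bundle $E$ near $Y$. By (F2), there are local sections of $J\otimes E$ inducing maps $N\to E|_Y$ close to the given isomorphism. Patch them to a section $s$. By (F1), $Y$ is open in the derived zero locus of $s$, and we remove the complement. ∎

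### 5.2 Thickening

An *abstract boundary* is a diagram $(Y_S)_{S\ne\emptyset}$ in which each $Y_i$ is a manifold and $(Y_S)_{S\ni i}$ is an arrangement in $Y_i$. We define $Z$ and $Z^{(2)}$ as before. For fixed $i$, the normal bundles of $Y_{ij}$ in $Y_j$ agree on triple intersections. They form a bundle $N_i^0$ on $Y_i\cap Z^{(2)}$.

**Lemma 5.3.** *An abstract boundary is locally the boundary of an arrangement. If each $N_i^0$ is extended to a bundle $N_i$ on $Y_i$, then it is globally the boundary of an arrangement in which $Y_i$ has normal bundle $N_i$, compatibly with the identifications on $Z^{(2)}$.*

*Proof.* **Charts.** Off $Z^{(2)}$ the local claim is trivial. Let $z\in Y_{12}$, and discard the $Y_i$ which do not contain $z$. By Lemma 5.1, a map to a manifold defined on some of the $Y_i$ extends near $z$ over the others, one at a time.

Near $z$, write $Y_{12}$ as the zero locus of $\mu:Y_2\to\mathbb R^a$. Extend $\mu$ by zero on $Y_1$, and then to $Z$. Also extend the identity of $Y_1$ to a map $\rho:Z\to Y_1$. The map
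$$(\rho,\mu):Z\longrightarrow Y_\emptyset:=Y_1\times\mathbb R^a$$
completes the cube.

At $z$, for every $S$ not containing $1$, the map $d\mu$ identifies $\operatorname{cofib}(TY_{S\cup1}\to TY_S)$ with $\mathbb R^a$. So all squares of tangent complexes involving the index $1$ are cartesian. The others are then cartesian too, because their parallel squares inside $Y_1$ are. By (F1), the completed cube is an arrangement near $z$. We call it a *chart*.

**Embedding.** Over $Z^{(2)}$, the tangent spaces of the charts form a bundle $V$. Intrinsically, $V$ is the pushout of $TY_i\leftarrow TY_{ij}\to TY_j$.

Bump functions in charts give partitions of unity on $Z$. Since $Z$ has finite covering dimension, it is covered by finitely many disjoint unions of charts. The usual proof of Whitney's theorem then gives a map $\iota:Z\to\mathbb R^r$ which is a closed topological embedding, with differential injective on each $TY_i$ and on $V$.

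This gives injections $N_i^0\to\mathbb R^r/TY_i$. Extend them to bundle maps $f_i:N_i\to\mathbb R^r/TY_i$. Choose bundle injections $g_i:N_i\to\mathbb R^{r'}$, and functions $\chi_i$ on $Y_i$ vanishing exactly on $Z^{(2)}$. Then $(f_i,\chi_ig_i)$ is injective everywhere. Thus $V$ extends to a subbundle of $Z\times\mathbb R^{r+r'}$ with $V/TY_i=N_i$ on each $Y_i$.

**Cutting.** Choose a smooth subbundle $F$ of $T\mathbb R^{r+r'}$ near $Z$, complementary to $V$. Near each point $z$, the map $\iota$ factors through a submanifold tangent to $V_z$. This is clear off $Z^{(2)}$, and on $Z^{(2)}$ we extend $\iota$ to a chart by Lemma 5.1.

Lemma 5.2 now gives a factorization through a submanifold $W$ complementary to $F$. Along $Z^{(2)}$, the bundle $TW$ contains $V$, and so equals it. By (F1) and the injectivity of $\iota$, the cube completed by $W$ is an arrangement. Projection along $F$ identifies $TW/TY_i$ with $N_i$. ∎

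## 6. Stacks → Symplectic Category

**Theorem 6.1.** *Let $\mathcal X$ be a symplectic stack with atlas $X_0\to\mathcal X$. There is a groupoid $P$ in the symplectic category, and a symplectomorphism $[P]\cong\mathcal X$, under which the induced groupoid of $P$ is the Čech nerve of the atlas.*

By Proposition 3.4 and Theorem 4.1, it suffices to construct a tower with $L_\bot=\mathcal X$ and $L_\emptyset=X_0$. We do so by induction on the length of a word, maintaining (T1)–(T3) as far as they make sense.

Every morphism of $\mathbb W$ factors uniquely as a composite of merges followed by a composite of deletions. So $\mathbb W$ is a Reedy category. By [L, A.2.9.14–16], extending $L$ from the shorter words to $w$ amounts to choosing a factorization, over $\mathcal A$, of the canonical map
$$Z_w\longrightarrow M_w .$$
Here $Z_w$ is the colimit over the proper subwords of $w$, and $M_w$ is the limit over its proper merges. The middle object of the factorization is $L_w$.

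At length $2m+1$ we treat $a_m$ first. Until then we may shrink $P_{m-1}$ around the union $\partial P_{m-1}$ of its facets, replacing each $L_{a_m\setminus k}$ already constructed by the preimage of the smaller manifold. This preserves the inductive hypotheses, because every other word constructed so far maps to $P_{m-1}$ only through a facet. Each $L_w$ is therefore changed only finitely many times.

### 6.1 Words with Several Repeats

If $w$ has at least two repeats, put $L_w=M_w$. This is a fiber product of facets over some $P_j$, $j\geq-1$, with one factor for each repeat. So the (MM) squares at $w$ are cartesian, its merges are surjective submersions, and $L_w$ is a manifold if $w$ contains a dot. For words without dots we recover the Čech nerve.

Consider a (DM) square for $x\notin p$, and choose another repeat $p'$.

- If $x\notin p'$, form the cube generated by $x,p,p'$. Its two (MM) faces are cartesian, as is its (DM) face at $w/p'$. Hence so is its (DM) face at $w$.
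- If $x\in p'$, then deleting $x$ is a section of merging $p'$. The claim follows by cancelling the (MM) square for $p,p'$.

Consider a (DD) square for $x,x'$, and choose a repeat $p\ne\{x,x'\}$.

- If $p$ contains neither letter, the (DM) squares exhibit ours as a base change of the (DD) square at $w/p$.
- If $p$ contains just $x$, then deleting $x$ is a section of merging $p$. Cancel the (DM) square for $x',p$.

Finally, each deletion into $w$ is either a base change of an earlier deletion or a section of a merge. So it is a closed embedding.

It remains to treat the words with at most one repeat.

### 6.2 The Manifold $P_0$

The complex $T\mathcal X$ lies in degrees $\ge-1$ and is self-dual. So it lies in degrees $[-1,1]$, and $X_0$ is quasi-smooth.

Embed $X_0$ as a closed subspace of Euclidean space. By Lemma 5.1, the form pulled back from $\mathcal X$ extends to a closed form on a neighborhood $U$. Let $B=T^*U$, equipped with the pullback of this form plus the canonical form. The zero section gives a span $\mathcal X\leftarrow X_0\to B$ over $\mathcal A$.

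By Lemma 5.2, after shrinking $B$ we can write $X_0$ as the zero locus of a section $\mu$ of a bundle $E$, with $N=E|_{X_0}$. Diagram (2.1) gives a map of exact sequences
$$\begin{array}{ccccccc}0&\to&H^{-1}(T\mathcal X)&\to&K&\to&H^0(TX_0)\\ &&\downarrow&&\ \downarrow{\scriptstyle b}&&\downarrow\\ 0&\to&H^{-1}(T^*X_0)&\to&N^*&\xrightarrow{d\mu^*}&T^*B.\end{array}$$
The left arrow is an isomorphism by non-degeneracy. The right arrow is injective, as one sees by pairing with the cotangent fibers. So $b$ is injective, and its image contains $\ker d\mu^*$. The annihilator $F\subset N$ of $b(K)$ is therefore a subbundle contained in the image of $d\mu$.

Choose a smooth subbundle $E'\subset E$ complementary to $F$ along $X_0$. The image of $\mu$ in $E/E'$ is transversal to zero near $X_0$. Let $P_0$ be its zero locus there.

Then $X_0$ is the zero locus of the section $\mu|_{P_0}$ of $E'$. The map $b:K\to E'^*$ for the span $\mathcal X\leftarrow X_0\to P_0$ is an isomorphism. By Lemma 2.3, $P_0$ is symplectic after shrinking.

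### 6.3 The Facets of $P_1$

For the word $\bullet\bullet$, take the total space of $E'\to P_0$, with its two sections $0$ and $\mu$. Their derived intersection is $X_0$, as required.

For each of the words $\bullet|$ and $|\bullet$, we need a submersion $C\to P_0$ with a section. Over $X_0$, these must restrict to the appropriate face $X_1\to X_0$ and to the unit. This gives the (DM) square, and the (DD) square follows as in §6.1.

Choose a closed embedding $j:X_1\to\mathbb R^r$, which gives a map $X_1\to P_0\times\mathbb R^r$. Near its image, choose a smooth subbundle $F$ of $0\oplus\mathbb R^r$ complementary to the vertical tangent bundle of $X_1\to X_0$.

Locally $X_1=X_0\times\mathbb R^a$, and $j$ extends to $P_0\times\mathbb R^a$ by Lemma 5.1. So Lemma 5.2 applies, and gives a submanifold $C$ containing $X_1$ and complementary to $F$. Near $X_1$, the map $C\to P_0$ is a submersion. By (F1), $X_1$ is open in $C\times_{P_0}X_0$, and we remove the complement from $C$. Finally, extend the unit section by Lemma 5.1, shrinking $P_0$.

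### 6.4 The Facets of $P_m$ for $m\ge2$

Let $w$ have length $2m\geq4$ and a single repeat $p$. It has at least two dots, so each $Y_x=L_{w\setminus x}$ is a manifold. Thus $Z=Z_w$ is an abstract boundary, and it comes with a map $r:Z\to M_w=P_{m-1}$. We choose the bundles $N_x$ as follows.

- If $x\notin p$, then $Y_x$ is a submersion over a facet $Y'_x$ of $P_{m-1}$. Let $N_x$ be the pullback of the normal bundle of $Y_x'$. On $Y_{xx'}$, the map $dr$ identifies $N_x^0$ with this bundle. For $x'\notin p$ this follows from (T1), and for $x'\in p$ it holds because $Y_{x'}=P_{m-1}$.
- If $x\in p$, then $Y_x=P_{m-1}$ and $Y_x\cap Z^{(2)}=\partial P_{m-1}$. The bundle $N_x^0$ extends to a neighborhood of this closed set, and we shrink $P_{m-1}$ to that neighborhood.

Lemma 5.3 gives an arrangement with boundary $Z$ in a manifold $L_w$. Thus the (DD) squares are cartesian. By Lemma 5.1, $r$ extends to $L_w$ after shrinking around $Z$. We give $L_w$ the form pulled back by $r$, once $r$ has been corrected as follows.

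For $x\notin p$, the normal derivative of $r$ along $Y_x$ is an endomorphism of $N_x$. It equals the identity on $Z^{(2)}$, and so is close to the identity nearby. Near $Y_x\setminus Z^{(2)}$, tubular neighborhoods provide another extension of $r|_{Y_x}$, with normal derivative close to the identity everywhere. Interpolate between the two, using a cutoff function which vanishes near $Z^{(2)}$ and near the other $Y_{x'}$. This leaves $r|_Z$ unchanged and makes the normal derivative invertible along all of $Y_x$.

Now $r$ is a submersion along $Z$, and each $Y_x$ with $x\notin p$ is open in $r^{-1}(Y'_x)$. After shrinking $L_w$, the map $r$ is a submersion and $r^{-1}(Y_x')=Y_x$. These are the (DM) squares. The map $r$ is surjective because it has a section.

### 6.5 The Manifold $P_m$ for $m\ge1$

The facets $Y_0,\dots,Y_{2m}$ are manifolds. So $Z=Z_{a_m}$ is an abstract boundary, and it carries a closed $2$-form. Let $K_k$ be the vertical bundle of $Y_k\to P_{m-1}$, and put
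$$Z'=\bigcup_{|k-l|\ge2}Y_{kl}.$$

**Prescribing the pairings.** By Lemmas 5.3 and 5.1, $Z$ is locally the boundary of an arrangement to which the form extends. Such an extension gives maps $b_k:K_k\to(N_k^0)^*$. On $Y_{kl}$ with $|k-l|\ge2$, Lemma 3.3 and induction show that $b_k$ is an isomorphism, independent of the choices.

The intersection $Y_{k,k+1}$ is a copy of $P_{m-1}$, and is a section of both $Y_k$ and $Y_{k+1}$. Along it, $N_k^0=K_{k+1}$ and $N_{k+1}^0=K_k$. Up to sign, both $b_k$ and $b_{k+1}$ are given there by the single pairing
$$c_k=\omega:K_k\otimes K_{k+1}\longrightarrow\mathbb R.$$

The points of $Y_{k,k+1}$ which lie in a third facet $Y_l$ form the set $\partial P_{m-1}$. Any such $l$ is at distance at least $2$ from $k$ or from $k+1$. So on $\partial P_{m-1}$ the pairing $c_k$ is perfect and independent of the choices. Extend it continuously to a pairing $\hat c_k$, and shrink $P_{m-1}$ so that all the $\hat c_k$ are perfect.

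Together, these data give an isomorphism $N_k^0\cong K_k^*$ on all of $Y_k\cap Z^{(2)}$. Apply Lemma 5.3 with $N_k=K_k^*$, and call the resulting manifold $P_m$. By Lemma 5.1, the form on $Z$ extends to a closed form $\omega$ on $P_m$, after shrinking. Each $b_k$ is now an endomorphism of $K_k$, and it is the identity on $Y_k\cap Z'$.

**Correcting the form.** We add forms $d\lambda$, where $\lambda$ is supported away from $Z'$ and pulls back to zero on every facet. Away from $Z'$ all the $Y_S$ are manifolds, so this does not change the form on $Z$.

First work along $Y_{k,k+1}\setminus Z'$, where exactly two facets meet transversally. Take local defining functions $u_i$ for $Y_k$ and $v_j$ for $Y_{k+1}$, and use
$$\lambda=\sum f_{ij}\,u_i\,dv_j .$$
On $Y_{k,k+1}$ we have $d\lambda=\sum f_{ij}\,du_i\wedge dv_j$, which changes $c_k$ by an arbitrary amount. Near $Z'$, the pairing $c_k$ is already close to $\hat c_k$. With a partition of unity we make it close to $\hat c_k$ everywhere. Each $b_k$ is then close to the identity on $Y_k\cap Z^{(2)}$, and hence nearby.

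Next work along $Y_k\setminus Z^{(2)}$, using
$$\lambda=\sum u_i\gamma_i,$$
where the $\gamma_i$ are $1$-forms supported away from the other facets. On $Y_k$ we have $d\lambda=\sum du_i\wedge\gamma_i$, which changes $b_k$ by an arbitrary amount. So we can make $b_k$ close to the identity, and hence invertible, on all of $Y_k$.

By Lemma 2.3, $\omega$ is now non-degenerate along $Z$. Shrinking $P_m$ makes it symplectic. This completes the induction and the proof of Theorem 6.1. ∎

## 7. Morita Equivalence and Orbifolds

### 7.1 Morita Equivalence

Let $U$ and $P$ be groupoids, and suppose we have open symplectic embeddings $U_m\to P_m$ carrying each $r_k$ into $r_k$. Every relation of $U$ is then contained in the corresponding relation of $P$, and is open in it because both are lagrangian. By (4.1), the induced groupoid of $U$ is an open subgroupoid of that of $P$.

**Definition 7.1.** Such a map $U\to P$ is a *Morita embedding* if the inclusion of induced groupoids is an equivalence on the underlying abstract groupoids. *Morita equivalence* is the equivalence relation generated by Morita embeddings.

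A full open subgroupoid meeting every orbit has the same quotient stack. So a Morita embedding induces a symplectomorphism $[U]\cong[P]$.

**Theorem 7.2.** *Every symplectomorphism $[P']\cong[P'']$ is induced by a chain of Morita embeddings*
$$P'\longleftarrow U'\longrightarrow R\longleftarrow U''\longrightarrow P''.$$
*Hence $P\mapsto[P]$ is a bijection from Morita equivalence classes of groupoids in the symplectic category to isomorphism classes of symplectic stacks.*

*Proof.* Let $L'$ and $L''$ be the two towers. Use the symplectomorphism to identify $L'_\bot$ and $L''_\bot$ with one stack $\mathcal X$. We run the construction of Section 6 for the atlas $X_0'\sqcup X_0''$, keeping track of two further pieces of data.

The first is a *coloring*: a locally constant map $L_w\to\{1,2\}^{[n]}$ for each word with $n$ bars, natural in $w$, which on $X_0$ distinguishes the two summands. Words with several repeats inherit a coloring as fiber products. For the other words, we shrink $L_w$ so that the coloring of $Z_w$ extends and every component meets $Z_w$.

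The second is an identification of the part of $L_w$ of constant color $1$ with an open subset $U'_w\subset L'_w$. We require that $U'_v$ be the preimage of $U'_w$ under every morphism $v\to w$, and we put $U'_\bot=\mathcal X$. We require the same for color $2$ and $L''$.

These requirements are preserved by shrinking, and they hold automatically for words with several repeats. For any other word, $Z_w$ is the disjoint union of its parts with different colorings. We may therefore replace the part of $L_w$ of constant color $1$ by any other solution for that part of $Z_w$:

- For a word with one repeat, use the preimage in $L'_w$ of $U'_{a_{m-1}}$.
- For $a_m$, the open subsets already chosen in the facets of $P'_m$ agree on overlaps. So they are cut out by a single open subset of $P_m'$, which we use.

We do the same for color $2$.

Let $R$ be the groupoid of the resulting tower. Its parts of constant color are towers $U'$ and $U''$, with the same induced groupoids as $P'$ and $P''$. All four inclusions are Morita embeddings over $\mathcal X$, which proves the first statement. The second follows from it and Theorem 6.1. ∎

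### 7.2 Lifting Symplectic Orbifolds

**Corollary 7.3.** *Let $G\rightrightarrows M$ be a Lie groupoid with discrete isotropy. Let $\omega$ be a closed $2$-form on $M$ whose two pullbacks to $G$ agree, and whose kernel is the tangent distribution of the orbits. Then $G\rightrightarrows M$ is the induced groupoid of a simplicial symplectic manifold $P$, in which $M\subset P_0$ is coisotropic with induced form $\omega$. In particular, [C1, Conjecture 4.5.1] holds for every presentation of every symplectic orbifold.*

*Proof.* The tangent complex of $[M/G]$ is $TM/\ker\omega$, so $[M/G]$ is a symplectic stack. Apply Theorem 6.1 to the atlas $M$. Since $b:\ker\omega\to N^*$ is an isomorphism, the symplectic orthogonal of $TM$ in $TP_0$ is $\ker\omega$. ∎

If one asks only for *some* presentation of the orbifold, the conjecture is easy: the nerve of an étale presentation is already a simplicial symplectic manifold. The corollary carries out the lifting proposed in [C1, §4.5], which starts from an arbitrary presentation.

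## 8. Further Directions

We have treated quotients of Hausdorff derived Lie $1$-groupoids. For higher stacks, words with several repeats would carry new data, and Section 5 would have to allow facets which do not meet as derived intersections.

Theorem 7.2 accounts for all symplectomorphisms, but we have not described general lagrangian correspondences between stacks. Nor have we addressed the quantization problem of [C1, §5.3]. Theorem 6.1 does show that the smooth canonical relations needed for that approach are available for every symplectic stack.

## Appendix. Derived Manifolds and Stacks

Derived manifolds are derived $C^\infty$-schemes locally of finite presentation. They form an $\infty$-category with finite limits which contains the manifolds. A fiber product of manifolds in this category is a manifold exactly when it is transversal. Under our conventions, every derived manifold has a closed embedding in a Euclidean space. We use the following standard facts; see [Sp, CS, N, St, BLX].

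- **(F1)** The tangent complex $T_yY$ lies in degrees $\ge0$ and commutes with fiber products. A map which is a quasi-isomorphism on $T_y$ is an isomorphism near $y$. A *submersion*, meaning a map with relative tangent complex in degree $0$, is locally a projection $Y\times\mathbb R^a\to Y$.
- **(F2)** A derived manifold is *quasi-smooth* if its tangent complexes lie in degrees $[0,1]$. A closed embedding of such a $Y$ in a manifold $W$ is locally the derived zero locus of a map to $\mathbb R^a$. Its *normal bundle* is the vector bundle $\operatorname{cofib}(TY\to TW)$.
- **(F3)** For closed embeddings, $\mathcal O_{Y\times_WY'}$ is the derived tensor product $\mathcal O_Y\otimes_{\mathcal O_W}\mathcal O_{Y'}$.
- **(F4)** Maps $Y\to\mathbb R$ are sections of $\mathcal O_Y$. By partitions of unity, a *connective* complex of $\mathcal O_W$-modules, meaning one with cohomology sheaves in degrees $\le0$, has no positive hypercohomology on any closed subset of $W$.

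Stacks are sheaves of spaces on derived manifolds, for the topology of open covers. A *derived Lie groupoid* is a groupoid object $X_\bullet$ in derived manifolds whose faces are submersions. Its colimit $\mathcal X$ is a *derived differentiable stack*, and $X_0\to\mathcal X$ is an *atlas*. The Čech nerve of the atlas is $X_\bullet$ [L, 6.1.0.6]. The tangent complex is $T\mathcal X=\operatorname{cofib}(K\to TX_0)$, where $K$ is the vertical bundle of a face $X_1\to X_0$ along the units.
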